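\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the damping estimates for hyperbolic systems of balance laws in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of B\"arlin's damping estimates \cite{B26} for noncharacteristic profiles of hyperbolic balance laws. A single pointwise inequality covers smooth and discontinuous profiles, nonlocalized and localized perturbations, and all derivatives at once. The main observation is that the perturbation and its suitably scaled derivatives form a vector which has, up to admissible errors, a small antiderivative. The resulting estimate holds in $W^{K,p}$ for all $1\le p\le\infty$, and with every rate below the high-frequency spectral gap of the end states.
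\end{abstract}

\section{Introduction}\label{sec:intro}

Given smooth maps $F,q:\mathcal U\to\RR^N$ on a domain $\mathcal U\subset\RR^N$, we study the system
\begin{equation}\label{eq:system}
U_t+F(U)_x=q(U),\qquad t\ge0,\quad x\in\RR,
\end{equation}
and write $A=dF$, $Q=dq$. Our standing hypothesis is constant hyperbolicity:
\[
A(U)=\sum_{j=1}^J\lambda_j(U)\Pi_j(U),\qquad \lambda_1(U)<\dots<\lambda_J(U),
\]
with real eigenvalues $\lambda_j$ and spectral projections $\Pi_j$ of constant rank. Both are then smooth functions of $U$.

Put $\dot\RR=\RR\setminus\{0\}$ and $[h]=h(0^+)-h(0^-)$. In formulas that involve $x$, the symbol $\pm$ stands for the sign of $x$.

\begin{defi}\label{def:profile}
A \emph{profile} is a smooth solution $\bar U:\dot\RR\to\mathcal U$ of $A(\bar U)\bar U_x=q(\bar U)$ which has limits $\bar U(0^\pm)\in\mathcal U$ and end states $U^\pm\in\mathcal U$, with
\[
|\partial_x^k(\bar U-U^\pm)(x)|\le c_ke^{-\theta_k|x|},\qquad k=0,1,\dots,
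\]
for some $c_k,\theta_k>0$. It is \emph{smooth} if it extends smoothly across $x=0$. It is \emph{discontinuous} if $[\bar U]\ne0$ and $[F(\bar U)]=0$; the jump is then called a subshock.
\end{defi}

We compare $\bar U$ with a second solution $\tilde U$ of \eqref{eq:system}, translated by a smooth shift $\eta:[0,T]\to\RR$. Set
\[
u(t,x)=\tilde U(t,x+\eta(t)),\qquad U=u-\bar U,
\]
so that
\begin{equation}\label{eq:u}
u_t+(A(u)-\dot\eta)u_x=q(u)\qquad\text{on }[0,T]\times\dot\RR.
\end{equation}

\begin{defi}\label{def:pert}
We call $(U,\eta)$ a \emph{perturbation} of $\bar U$ on $[0,T]$ in the following two situations.
\begin{enumerate}
\item $\bar U$ is smooth and $u$ is smooth on $[0,T]\times\RR$. The shift is arbitrary.
\item $\bar U$ is discontinuous, $u$ is smooth up to the boundary on each of the half-strips $[0,T]\times\{\pm x\ge0\}$, and $\dot\eta[u]=[F(u)]$.
\end{enumerate}
\end{defi}

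A damping estimate bounds $K$ derivatives of $U$ by their exponentially damped initial size and the history of the undifferentiated perturbation:
\[
\|U(t)\|_K\le Ce^{-\theta t}\|U(0)\|_K+C\int_0^te^{-\theta(t-s)}\big(\|U(s)\|_0+|\dot\eta(s)|\big)\,ds.
\]
In nonlinear stability proofs it makes up for the derivatives that are lost when the linearized decay estimates are applied.

Estimates of this kind in $L^2$-based norms were proved by Mascia and Zumbrun \cite{MZ05} for smooth relaxation profiles of large amplitude, and by Yang and Zumbrun \cite{YZ20} for hydraulic shocks with a subshock. Faye and Rodrigues \cite{FR22} obtained them for piecewise constant shocks of general strictly hyperbolic systems, and Zumbrun \cite{Z24} developed a time-integrated version by pseudodifferential methods. B\"arlin \cite{B26} proved the estimates in $C^K_b$, that is, for nonlocalized perturbations, and also in $H^K$, for both kinds of profiles and without symmetry assumptions.

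The proofs in \cite{B26} are the simplest we know of in this generality. There are four of them. The $C^K_b$ estimates use characteristics and bounds on the flow along them, and the $H^K$ estimates use weighted energies. Each is done first without and then with a subshock. Within each proof the derivatives are estimated one after another, and the intermediate ones are removed by Gronwall arguments.

We obtain all four theorems from one argument, which rests on three observations.
\begin{enumerate}
\item Collect the derivatives in $V=(U,\eps U_x,\dots,\eps^K\partial_x^KU)$. Every lower-order term is then either $\OO(\eps|V|)$ or a permitted forcing term, in the interior and at the subshock alike. Moreover, $V$ is up to such terms the $x$-derivative of a vector $Y$ with $|Y|\le\eps|V|$. A single correction by $Y$ decouples the characteristic families at all orders simultaneously.
\item If the line is cut at $x=0$ for smooth profiles too, both kinds of profiles give the same problem on two half-lines, and one constant inner product suffices on each.
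\item One explicit scalar weight per family absorbs the variable coefficients and also makes the origin dissipative. The resulting inequality is uniform in $p$, so it contains the supremum norm.
\end{enumerate}
We therefore need no characteristics, no eigenvector bases along the profile, no trace or interpolation inequalities, and no estimates for higher derivatives of $\eta$.

The individual tools are known. Removing the coupling between families by a lower-order correction goes back to Shizuta and Kawashima \cite{SK85}. It is done by a nonlinear change of variables in \cite{FR22,B26}, and our formula \eqref{eq:z} is a version of the one in \cite{B26}. The use of the $L^\infty$ estimate of order $K-1$ to bound coefficients is also taken from \cite{B26}. Weights that decrease along characteristics come from Goodman \cite{G91} and \cite{MZ05}. Favoring incoming over outgoing waves is classical \cite{K70,M83} and is used at subshocks in \cite{YZ20,FR22,B26}. Reaching the supremum norm through weighted $L^p$ functionals with $p\to\infty$ is the method of Coron and Bastin \cite{CB15}; see also Hayat \cite{H18}. The scaling in $V$ is that of the usual semiclassical Sobolev norms. Our contribution is the arrangement of these tools described in the three observations above.

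\subsection{Outline of the paper}

Section \ref{sec:profiles} lists the hypotheses on the profile. Section \ref{sec:nonloc} proves a lemma on transport equations and then Theorem \ref{thm:main}, whose case $p=\infty$ gives Theorems 1 and 2 of \cite{B26}. Section \ref{sec:loc} deduces Theorems 3 and 4 of \cite{B26} from the case $p=2$. No result of the cited papers is used in the proofs.

\section{Properties of the profiles}\label{sec:profiles}

The following are the hypotheses of \cite{B26}, except that we do not assume the existence of smooth eigenvector bases on $\mathcal U$.

\begin{defi}\label{def:hyp}
Let $\bar U$ be a profile.
\begin{itemize}
\item[(S)] Its end states are \emph{stable at high frequencies}, with gap $c>0$, if
\[
\RE\spec\big(i\xi A(U^\pm)+Q(U^\pm)\big)\le-c\qquad\text{for all large }|\xi|.
\]
\item[(NC)] It is \emph{noncharacteristic} if $\inf_{j,x}|\lambda_j(\bar U(x))|>0$.
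\item[(L)] If discontinuous, it satisfies the \emph{Lopatinski condition} if
\[
\RR[\bar U]\oplus\mathbb S^-\oplus\mathbb U^+=\RR^N.
\]
Here $\mathbb S^-$ is spanned by the eigenvectors of $A(\bar U(0^-))$ with negative eigenvalue, and $\mathbb U^+$ by those of $A(\bar U(0^+))$ with positive eigenvalue.
\end{itemize}
\end{defi}

Under (NC) the profile solves $\bar U_x=A(\bar U)^{-1}q(\bar U)$, so it is smooth up to $x=0^\pm$. Condition (S) enters only through the block-diagonal part of $Q$,
\[
E^\pm=\sum_{j=1}^J(\Pi_jQ\,\Pi_j)(U^\pm).
\]

\begin{lem}\label{lem:E}
If \textup{(S)} holds, then $\RE\spec E^\pm\le-c$.
\end{lem}

\begin{proof}
Evaluate all matrices at one end state and use a basis of eigenvectors of $A$. Let $Q_{jj}$ be the $j$-th diagonal block of $Q$; these blocks make up $E^\pm$. In $i\xi(A-\lambda_j)+Q-\zeta$, divide the rows outside the $j$-th block by $i\xi$. As $\xi\to\infty$, the determinant tends to a nonzero multiple of $\det(Q_{jj}-\zeta)$, locally uniformly in $\zeta\in\mathbb C$. By (S) it has no zeros in $\RE\zeta>-c$ for large $\xi$. By Hurwitz's theorem, a locally uniform limit of zero-free holomorphic functions on a domain is zero-free or identically zero. Hence $Q_{jj}$ has no eigenvalue in $\RE\zeta>-c$.
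\end{proof}

\section{Nonlocalized damping estimates}\label{sec:nonloc}

For $1\le p\le\infty$ we use the norms
\[
\|f\|_{K,p}=\max_{0\le k\le K}\|\partial_x^kf\|_{L^p(\dot\RR)},
\]
allowing the value $+\infty$. Thus $\|\cdot\|_{K,\infty}$ is the norm of $C^K_b(\dot\RR)$, and also that of $C^K_b(\RR)$ for functions that are smooth across the origin.

\subsection{Weakly coupled transport equations}

Let $a_1,\dots,a_J$ be real functions that are $C^1$ and nonzero on each closed half-strip $[0,T]\times\{\pm x\ge0\}$, and put $D_j=\partial_t+a_j\partial_x$. We call $(j,\pm)$ \emph{incoming} if $xa_j<0$ for $\pm x>0$, and \emph{outgoing} otherwise. The set of incoming pairs is denoted by $\II$.

\begin{lem}\label{lem:transport}
Let $E^\pm$ be real $n\times n$ matrices with $\RE\spec E^\pm\le-c$. Let $0<\theta<c$, $C_0\ge1$, $\mu>0$, and $\rho(x)=e^{-\mu|x|}$. There are $\eps_0,C>0$, depending only on these data and $J$, with the following property.

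On each closed half-strip, let $z=(z_1,\dots,z_J)$ be $C^1$, with $z_j\in\RR^n$, and let $g\ge0$ be continuous. Suppose that, for some $0<\eps\le\eps_0$ and all $j$,
\begin{gather}
C_0^{-1}\le|a_j|\le C_0,\qquad|\partial_xa_j|\le C_0(\rho+\eps),\tag{a}\\
|D_jz_j-E^\pm z_j|\le C_0\big(\rho|z_j|+\eps|z|+g\big),\tag{b}\\
|z(t,0^-)|+|z(t,0^+)|\le C_0\sum_{(i,\pm)\in\II}|z_i(t,0^\pm)|.\tag{c}
\end{gather}
Then, for all $1\le p\le\infty$ and $0\le t\le T$,
\begin{equation}\label{eq:transport}
\|z(t)\|_{L^p}\le Ce^{-\theta t}\|z(0)\|_{L^p}+C\int_0^te^{-\theta(t-s)}\|g(s)\|_{L^p}\,ds.
\end{equation}
\end{lem}

\begin{proof}
Fix $\theta'\in(\theta,c)$. The norms given by $|v|_\pm^2=\int_0^\infty|e^{s(E^\pm+\theta')}v|^2ds$ come from inner products with $\langle E^\pm v,v\rangle_\pm\le-\theta'|v|_\pm^2$. For $M>0$ and $1<p<\infty$ set
\[
w_j=\exp\big(M(\rho-2)\sgn(xa_j)\big),\qquad y_j=w_j|z_j|_\pm,\qquad y=\Big(\sum_jy_j^p\Big)^{1/p}.
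\]
Then $e^{-2M}\le w_j\le e^{2M}$ and $D_jw_j=-M\mu|a_j|\rho\,w_j$. At the origin $w_j$ equals $e^M$ for incoming pairs and $e^{-M}$ for outgoing ones. Hence there is $C_1$, independent of $M$, $\eps$ and $p$, for which the following two bounds hold. By (a) and (b), wherever $z_j\ne0$,
\begin{equation}\label{eq:yj}
D_jy_j+|\partial_xa_j|y_j\le-\theta'y_j+\Big(C_1-\frac{M\mu}{C_0}\Big)\rho\,y_j+C_1e^{4M}(\eps y+g).
\end{equation}
By (c), every outgoing trace satisfies
\begin{equation}\label{eq:out}
y_j(t,0^\pm)\le C_1e^{-2M}m(t),\qquad m(t):=\max_{(i,\pm)\in\II}y_i(t,0^\pm),
\end{equation}
where $m=0$ if $\II$ is empty. Now fix $M$ so large that
\[
M\mu\ge C_0C_1,\qquad C_1e^{-2M}\le(2JC_0^2)^{-1},
\]
and put $C_2=JC_1e^{4M}$ and $\eps_0=(\theta'-\theta)/C_2$.

The function $y_j^p$ is $C^1$, and its differential vanishes where $z_j=0$. Multiply \eqref{eq:yj} by $py_j^{p-1}$, sum over $j$, and use $y_j\le y$. With $\Phi=\sum_ja_jy_j^p$ we get
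\begin{equation}\label{eq:pointwise}
\partial_t(y^p)+\partial_x\Phi\le p\,y^{p-1}(-\theta y+C_2g)\qquad\text{for }x\ne0.
\end{equation}
There are at most $2J$ outgoing pairs, so at the origin \eqref{eq:out} gives
\[
[\Phi]=\sum_{\rm outgoing}|a_j|y_j^p-\sum_{\rm incoming}|a_j|y_j^p\le\Big(\frac{2JC_0}{(2JC_0^2)^p}-\frac1{C_0}\Big)m^p\le0.
\]

Integrate \eqref{eq:pointwise} over $I_t=\{0<|x|<r-C_0t\}$, where $r>C_0T$. The contribution $[\Phi]$ of the origin is nonpositive. So is that of the moving endpoints, because $|\Phi|\le C_0y^p$. By H\"older's inequality, $\nu(t)=e^{\theta t}\|y(t)\|_{L^p(I_t)}$ therefore satisfies
\[
(\nu^p)'\le p\,\nu^{p-1}b,\qquad b(t):=C_2e^{\theta t}\|g(t)\|_{L^p(I_t)}.
\]
Thus $\frac d{dt}(\nu^p+\delta)^{1/p}\le b$ for every $\delta>0$, and $\nu(t)\le\nu(0)+\int_0^tb$.

Since $y$ is comparable to $|z|$ uniformly in $p$, this is \eqref{eq:transport} with the norms taken over $I_t$, $I_0$ and $I_s$, and with $C$ independent of $p$, $r$ and $T$. The functions involved are continuous and bounded on this bounded region, so the inequality persists as $p\to1$ and as $p\to\infty$. Finally, replace $I_0$ and $I_s$ by $\dot\RR$ on the right and let $r\to\infty$.
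\end{proof}

\subsection{Smooth and discontinuous profiles}

\begin{thm}\label{thm:main}
Let $\bar U$ be a smooth or discontinuous profile that satisfies \textup{(S)} and \textup{(NC)}, and also \textup{(L)} if it is discontinuous. For every integer $K\ge1$, every $\tilde R>0$ and every $\theta\in(0,c)$ there are $C,\eps>0$ with the following property. For any $T>0$, every perturbation $(U,\eta)$ on $[0,T]$ with
\[
\sup_{[0,T]}\|U(t)\|_{1,\infty}\le\eps,\qquad\sup_{[0,T]}|\dot\eta|\le\eps,\qquad\|U(0)\|_{K-1,\infty}\le\tilde R
\]
satisfies, for all $1\le p\le\infty$ and $0\le t\le T$,
\begin{equation}\label{eq:main}
\|U(t)\|_{K,p}\le Ce^{-\theta t}\|U(0)\|_{K,p}+C\int_0^te^{-\theta(t-s)}\big(\|U(s)\|_{L^p}+|\dot\eta(s)|\big)\,ds.
\end{equation}
\end{thm}

\begin{proof}
We may assume that
\begin{equation}\label{eq:R}
\sup_{[0,T]}\|U(t)\|_{K-1,\infty}\le R
\end{equation}
with $R$ independent of $\eps$ and $T$. For $K\le2$, take $\eps\le R=1$. For $K\ge3$, let $C',\eps'$ be the constants of the theorem for $K-1$, which we have by induction. If $\eps\le\eps'$, its case $p=\infty$ gives \eqref{eq:R} with $R=C'(\tilde R+2\eps'/\theta)$.

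The constants in $\OO(\cdot)$ below depend on the system, the profile, $K$ and $R$, but never on $\eps$, $T$ or the perturbation. A bar denotes evaluation at $\bar U(x)$. Let $\rho=e^{-\mu|x|}$ with $\mu=\min_{k\le K+1}\theta_k$. We take $\eps\le1$ so small that the segments from $\bar U$ to $u$ stay in a fixed compact subset of $\mathcal U$, and that the speeds
\[
a_j=\lambda_j(u)-\dot\eta=\bar\lambda_j+\OO(\eps)
\]
have the sign of $\bar\lambda_j$ and satisfy $|a_j|\ge|\bar\lambda_j|/2$. Since $u_x=\OO(\rho+\eps)$, condition (a) of Lemma \ref{lem:transport} holds. It remains to construct $z$ satisfying (b) and (c).

\medskip
\textbf{The scaled derivatives.}
Write $u_k,\bar u_k,U_k$ for the $k$-th $x$-derivatives of $u,\bar U,U$. Differentiating \eqref{eq:u} gives
\begin{equation}\label{eq:uk}
\partial_tu_k+(A(u)-\dot\eta)u_{k+1}=f_k(u_0,\dots,u_k)
\end{equation}
with smooth functions $f_k$. For $k\ge1$, Leibniz's rule shows that the differential of $f_k$ in its last argument is
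\[
B_k(u_0,u_1)v=Q(u_0)v-k\big(dA(u_0)u_1\big)v-\big(dA(u_0)v\big)u_1,
\]
which involves only $u_0$ and $u_1$. We define $B_0$ by the same formula. The profile solves \eqref{eq:uk} with $\dot\eta=0$, so
\begin{multline*}
\partial_tU_k+(A(u)-\dot\eta)\partial_xU_k\\
=f_k(u_0,\dots,u_k)-f_k(\bar u_0,\dots,\bar u_k)-(A(u)-\bar A-\dot\eta)\bar u_{k+1}.
\end{multline*}
For $k=0$ the right side is $\OO(g)$, where
\[
g:=|U|+\rho|\dot\eta|.
\]
In particular $u_t=U_t=\OO(\eps)$. For $1\le k\le K$, apply the mean value theorem first in the last argument of $f_k$ and then, using \eqref{eq:R}, in the others. The right side becomes
\begin{equation}\label{eq:rhs}
B_k(\bar U,\bar U_x)U_k+\OO\Big(\eps|U_k|+\sum_{l<k}|U_l|+g\Big).
\end{equation}

Now introduce the following vectors in $\RR^n$, $n=(K+1)N$:
\[
V=(U_0,\eps U_1,\dots,\eps^KU_K),\qquad Y=(0,\eps U_0,\dots,\eps^KU_{K-1}).
\]
Matrices of size $N\times N$ act on such vectors entry by entry. We write $\equiv$ for equality up to $\OO(\eps|V|+g)$. Since $\eps^k|U_l|\le\eps|V|$ for $l<k$, multiplying \eqref{eq:rhs} by $\eps^k$ gives
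\begin{equation}\label{eq:V}
V_t+(A(u)-\dot\eta)V_x\equiv BV,
\end{equation}
where $B(x)=\diag\big(B_k(\bar U,\bar U_x)\big)_{0\le k\le K}=Q(U^\pm)+\OO(\rho)$. The vector $Y$ arises from $V$ by shifting the entries and multiplying by $\eps$. Therefore
\begin{equation}\label{eq:Y}
|Y|\le\eps|V|,\qquad Y_t+(A(u)-\dot\eta)Y_x\equiv0,\qquad Y_x=V-(U,0,\dots,0)\equiv V.
\end{equation}

\medskip
\textbf{Decoupling the families.}
Apply $\Pi_j(u)$ to \eqref{eq:V}. We have $\Pi_j(u)(A(u)-\dot\eta)=a_j\Pi_j(u)$. Also $D_j\Pi_j(u)=\bar\lambda_j\partial_x\bar\Pi_j+\OO(\eps)$, because $u_t$ and $u_x-\bar U_x$ are $\OO(\eps)$. Hence
\[
D_j\big(\Pi_j(u)V\big)\equiv G_jV,\qquad G_j(x):=\bar\lambda_j\partial_x\bar\Pi_j+\bar\Pi_jB.
\]
By \eqref{eq:Y},
\[
D_jY\equiv(\lambda_j(u)-A(u))Y_x\equiv(\bar\lambda_j-\bar A)V.
\]
The matrix $S_j(x)=\sum_{i\ne j}(\bar\lambda_i-\bar\lambda_j)^{-1}\bar\Pi_i$ satisfies $S_j(\bar\lambda_j-\bar A)=\bar\Pi_j-I$. So we set
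\begin{equation}\label{eq:z}
z_j=\Pi_j(u)V+G_jS_jY.
\end{equation}
As $G_jS_j$ and its derivative are bounded and $|Y|\le\eps|V|$, we obtain
\begin{gather}
D_jz_j\equiv G_jV+G_j(\bar\Pi_j-I)V=G_j\bar\Pi_jV,\label{eq:Dz}\\
z_j=\bar\Pi_jV+\OO(\eps|V|).\label{eq:zV}
\end{gather}
Since $\sum_j\bar\Pi_j=I$, \eqref{eq:zV} shows that $|z|$ and $|V|$ are comparable, uniformly for small $\eps$. Next, $G_j=(\Pi_jQ)(U^\pm)+\OO(\rho)$, so $(G_j-E^\pm)\bar\Pi_j=\OO(\rho)$ by the definition of $E^\pm$. Thus \eqref{eq:Dz} and \eqref{eq:zV} give
\[
D_jz_j\equiv\big(E^\pm+(G_j-E^\pm)\bar\Pi_j\big)\bar\Pi_jV\equiv\big(E^\pm+\OO(\rho)\big)z_j,
\]
which is (b).

We turn to (c). Bold letters denote pairs of traces, such as $\mathbf V=(V(t,0^-),V(t,0^+))$. It suffices to prove
\begin{equation}\label{eq:trace}
|\mathbf V|=\OO\Big(\sum_{(j,\pm)\in\II}|(\bar\Pi_jV)(t,0^\pm)|+\eps|\mathbf V|\Big).
\end{equation}
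Indeed, by \eqref{eq:zV} we may replace $\bar\Pi_jV$ by $z_j$ here, and for small $\eps$ the last term is absorbed on the left.

\medskip
\textbf{The case of smooth profiles.}
Here $V$, $\bar\Pi_j$ and $a_j$ are continuous at $x=0$. Each $j$ is therefore incoming on exactly one side, and \eqref{eq:trace} follows from $V=\sum_j\bar\Pi_jV$.

\medskip
\textbf{The case of discontinuous profiles.}
For pairs $\bv=(v^-,v^+)$ near $\bar\bu_0$, with $[v]=v^+-v^-$, define
\begin{gather*}
\sigma(\bv)=\frac{[F(v)]\cdot[v]}{|[v]|^2},\qquad\beta(\bv)=[F(v)]-\sigma(\bv)[v],\\
\mathbf A(\bv)=\diag\big(A(v^-),A(v^+)\big)-\sigma(\bv)I,\qquad\Gamma_k(\bv)=d\beta(\bv)\,\mathbf A(\bv)^k.
\end{gather*}
The jump condition says that $\dot\eta=\sigma(\bu_0)$ and $\beta(\bu_0)=0$. The traces of \eqref{eq:uk} then read
\[
\dot\bu_k=-\mathbf A(\bu_0)\bu_{k+1}+\mathbf f_k(\bu_0,\dots,\bu_k).
\]
Differentiate $\beta(\bu_0)=0$ repeatedly in $t$, substituting these equations each time. This yields
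\[
\Gamma_k(\bu_0)\bu_k=h_k(\bu_0,\dots,\bu_{k-1}),\qquad k\ge1,
\]
with smooth functions $h_k$ that depend only on $F$ and $q$. The stationary solution $\bar U$ satisfies the same identities. Subtract them and use \eqref{eq:R}; for $k=0$, use instead Taylor's formula and $\beta(\bu_0)=\beta(\bar\bu_0)=0$. We find
\[
\Gamma_k(\bar\bu_0)\mathbf U_k=\OO\Big(\eps|\mathbf U_k|+\sum_{l<k}|\mathbf U_l|\Big),\qquad0\le k\le K,
\]
and consequently
\begin{equation}\label{eq:bc}
\Gamma_k(\bar\bu_0)\,\eps^k\mathbf U_k=\OO(\eps|\mathbf V|).
\end{equation}

Because $\sigma(\bar\bu_0)=0$, the vector $\Gamma_k(\bar\bu_0)\bv$ differs from
\[
\bar A(0^+)^{k+1}v^+-\bar A(0^-)^{k+1}v^-
\]
by a multiple of $[\bar U]$. Suppose that it vanishes and that $\bar\Pi_j(0^\pm)v^\pm=0$ for all $(j,\pm)\in\II$. The latter means $v^-\in\mathbb S^-$ and $v^+\in\mathbb U^+$. These spaces are invariant under $\bar A(0^-)$ and $\bar A(0^+)$, respectively. Hence (L) forces $\bar A(0^\pm)^{k+1}v^\pm=0$, and (NC) gives $\bv=0$. An injective linear map on a finite-dimensional space is bounded below, so
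\[
|\bv|=\OO\Big(|\Gamma_k(\bar\bu_0)\bv|+\sum_{(j,\pm)\in\II}|\bar\Pi_j(0^\pm)v^\pm|\Big)\qquad\text{for all }\bv\in\RR^{2N}.
\]
Taking $\bv=\eps^k\mathbf U_k$, using \eqref{eq:bc} and summing over $k$ proves \eqref{eq:trace}.

\medskip
\textbf{The damping estimate.}
We have verified (a), (b) and (c) for all small $\eps$, with a constant $C_0$ independent of $\eps$. By Lemma \ref{lem:E}, the matrices $E^\pm$, acting entry by entry on $\RR^n$, satisfy the hypothesis of Lemma \ref{lem:transport}. Fix one such $\eps\le\eps_0$. Then $\|z\|_{L^p}$ is comparable to $\|U\|_{K,p}$ uniformly in $p$, and
\[
\|g\|_{L^p}\le\|U\|_{L^p}+\max(1,2/\mu)\,|\dot\eta|.
\]
So \eqref{eq:transport} gives \eqref{eq:main}.
\end{proof}

\begin{rem}
For smooth profiles the flux $F$ was used only through $A$. In that case the theorem therefore holds for nonconservative systems $U_t+A(U)U_x=q(U)$ as well.
\end{rem}

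\section{Localized damping estimates}\label{sec:loc}

The estimates in Sobolev spaces are now a corollary. We write $H^K=H^K(\dot\RR)$; for functions that are smooth across the origin, its norm is that of $H^K(\RR)$. The perturbation need not have compact support.

\begin{thm}\label{thm:loc}
Let $\bar U$ be as in Theorem \ref{thm:main}. For every integer $K\ge2$, every $\tilde R>0$ and every $\theta\in(0,c)$ there are $C,\eps>0$ with the following property. For any $T>0$, every perturbation $(U,\eta)$ on $[0,T]$ with
\[
\sup_{[0,T]}\|U(t)\|_{H^2}\le\eps,\qquad\sup_{[0,T]}|\dot\eta|\le\eps,\qquad\|U(0)\|_{H^K}\le\tilde R
\]
satisfies, for $0\le t\le T$,
\[
\|U(t)\|_{H^K}^2\le Ce^{-\theta t}\|U(0)\|_{H^K}^2+C\int_0^te^{-\theta(t-s)}\big(\|U(s)\|_{L^2}^2+|\dot\eta(s)|^2\big)\,ds.
\]
\end{thm}

\begin{proof}
Sobolev's inequality on each half-line gives $\|f\|_{k-1,\infty}\le\|f\|_{H^k}$, so the hypotheses of Theorem \ref{thm:main} hold. Square \eqref{eq:main} with $p=2$ and use the Cauchy--Schwarz inequality in the form
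\[
\Big(\int_0^te^{-\theta(t-s)}h(s)\,ds\Big)^2\le\frac1\theta\int_0^te^{-\theta(t-s)}h(s)^2\,ds.\qedhere
\]
\end{proof}

\end{document}
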